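\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ReTr}{Re\,Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{A static proof of area law for lattice Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

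\begin{abstract}
This note gives a short proof of the theorem of Cao, Nissim and Sheffield that
$\UU(N)$, $\SU(N)$ and $\SO(2N)$ lattice Yang--Mills theories obey Wilson's area
law in the 't~Hooft regime. In place of Langevin dynamics we use the law of total
variance, and no perimeter law is needed. The proof covers their whole range of
couplings and gives $|\langle W_\ell\rangle|\le\rho^{\area(\ell)}$ with an
explicit $\rho<1$, which for $\UU(N)$ and $\SU(N)$ does not depend on $N$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cao, Nissim and Sheffield \cite{CNS} recently proved area law, Wilson's criterion
for quark confinement \cite{Wil}, on an interval of 't~Hooft couplings that does
not shrink as the matrix size $N$ grows. This enlarged the regimes treated in
\cite{OS,CNSa}. Following Durhuus and Fr\"ohlich \cite{DF}, they cut the lattice
into slabs of height one, each carrying a $\sigma$-model, and they check the
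Bakry--\'Emery condition for these models. Two further stages follow. First,
decay of correlations is derived by the method of Shen, Zhu and Zhu \cite{SZZ},
which requires an estimate on how fast the Langevin dynamics spreads information
(the proof of \cite[Corollary 4.11]{SZZ}). Second, the Wilson loop is expanded in
matrix entries. This costs a factor exponential in the perimeter, which is then
removed using the perimeter law \cite[Lemma 12.3]{Cha}.

The purpose of this note is to replace both stages by one elementary estimate.
Take a function of a single spin of the $\sigma$-model, and let $v_r$ be the
variance of its conditional expectation given the spins at distance at least $r$.
Two applications of the Poincar\'e inequality give
\[
v_{r+1}\le q\,(v_r-v_{r+1})
\]
for a constant $q$. However large $q$ is, this forces
$v_r\le(\frac{q}{1+q})^r v_0$. Since this bound compares a variance with a
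variance and has no prefactor, it can be summed over matrix entries without loss.
Each slab crossed by a rectangle of width $R$ then acts on matrices as a linear
map of norm at most $\rho^R$, where $\rho^2=q/(1+q)$. Composing these maps gives
area law.

\begin{remark}
The slab decomposition, the factorization of the loop into two-point functions,
and the use of the center come from \cite{DF}. Applying the Bakry--\'Emery
criterion in a slab, and treating $\UU(N)$ by conditioning on phases, are ideas
of \cite{CNS}. The Hessian bound \eqref{eq:hess}, which we reprove, is also from
\cite{CNS}, where it is adapted from \cite[Lemma 4.1]{SZZ}.

It is well known that uniform functional inequalities imply spatial mixing; see
for instance \cite{SZ,HM}. Writing the derivative of a conditional expectation as
a covariance is a standard step in that subject, as in the martingale method of
\cite{LY}, and it is used for lattice Yang--Mills in \cite{Nis}. Solving the
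recursion for $v_r$ as above is the ``hole-filling'' device of elliptic
regularity theory \cite{Wid}. Our contribution is to combine these tools into a
bound that passes to Wilson loops without loss.
\end{remark}

We turn to the precise setting. Fix $d\ge2$ and $L\ge2$, and let
$\Lambda=(\Z/L\Z)^d$, with positively oriented edges $E_\Lambda^+$ and plaquettes
$\mathcal P_\Lambda^+$. Let $G$ be $\UU(N)$, $\SU(N)$ or $\SO(N)$. A
configuration assigns a matrix $Q_e\in G$ to each $e\in E_\Lambda^+$, and the
reversed edge carries $Q_e^{-1}=Q_e^*$. For a path $\gamma=e_1\cdots e_n$, put
$Q_\gamma=Q_{e_1}\cdots Q_{e_n}$. For $\beta\ge0$, we write
$\langle\cdot\rangle_{\Lambda,\beta}$ for expectation under the probability
measure
\begin{equation}\label{eq:YM}
\frac1Z\exp\Big(N\beta\sum_{p\in\mathcal P_\Lambda^+}\ReTr(Q_p)\Big)
\prod_{e\in E_\Lambda^+}dQ_e,
\end{equation}
where $dQ_e$ is Haar measure on $G$.

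\begin{definition}[Wilson loops and thresholds]\label{def:thresholds}
The Wilson loop observable of a loop $\ell$ is $W_\ell:=\frac1N\Tr(Q_\ell)$. The
thresholds of \cite{CNS} are
\[
\beta^*_{\UU(N)}=\beta^*_{\SU(N)}:=\frac1{8(d-1)},\qquad
\beta^*_{\SO(N)}:=\frac1{16(d-1)}-\frac1{8N(d-1)}.
\]
\end{definition}

Here is the result.

\begin{theorem}[Area law with explicit constants]\label{thm:main}
Let $d,N\ge2$. Let $G$ be $\UU(N)$ or $\SU(N)$, or let $G=\SO(N)$ with $N$ even.
If $0\le\beta<\beta_G^*$, then every rectangular loop $\ell$ in $\Lambda$ with
side lengths at most $L/2$ satisfies
\begin{equation}\label{eq:main}
|\langle W_\ell\rangle_{\Lambda,\beta}|\le\rho^{\area(\ell)},
\qquad\text{where}\quad
\rho:=\frac{\beta}{\sqrt{\beta^2+(\beta_G^*-\beta)^2}}<1.
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{CNS} is the bound $Ce^{-c\area(\ell)}$ for the same
groups, couplings and loops, with $C$ and $c$ depending on $\beta,d,N$. (The even
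orthogonal groups are written there as $\SO(2(N-1))$; for us $N$ is always the
matrix size.) Theorem \ref{thm:main} gives this with $C=1$ and $c=\log(1/\rho)$,
or with any $c>0$ if $\beta=0$.
\end{remark}

The note is organized as follows. Section \ref{sec:reduction} reduces Theorem
\ref{thm:main} to a variance bound for the $\sigma$-model, and Section
\ref{sec:decay} proves that bound. The three families of groups are treated
together. The only outside input is the classical Bakry--\'Emery Poincar\'e
inequality on products of $\SU(N)$ or $\SO(N)$. It is stated as Theorem
\ref{thm:BE}, and its short proof is recalled in Remark \ref{rem:BE}.

\section{\texorpdfstring{$\sigma$}{sigma}-Model Variance Decay Implies Area Law}
\label{sec:reduction}

From now on $G$ is as in Theorem \ref{thm:main}. Put $H:=\SU(N)$ if $G=\UU(N)$,
and $H:=G$ otherwise. Let $\Gamma:=(\Z/L\Z)^{d-1}$, with graph distance $\dist$
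and positively oriented edges $E_\Gamma^+$. For a complex $N\times N$ matrix $M$,
let $|M|:=\Tr(MM^*)^{1/2}$. This norm is unchanged when $M$ is multiplied on
either side by a unitary matrix.

\begin{definition}[Slab $\sigma$-model]\label{def:sigma}
For $A,B\in\UU(N)^{E_\Gamma^+}$ and $U\in H^\Gamma$, set
\[
S_{A,B}(U):=N\beta\sum_{e=(a,b)\in E_\Gamma^+}\ReTr(U_aA_eU_b^*B_e^*).
\]
Let $\mu_{A,B}$ be the probability measure on $H^\Gamma$ whose density with
respect to Haar measure is proportional to $\exp(S_{A,B})$. We write $\E_{A,B}$
and $\Var_{A,B}$ for its expectation and variance.
\end{definition}

The following is a variant of the criterion in \cite[Theorems 1.2 and 1.3]{DF},
with a hypothesis chosen so that no constants are lost.

\begin{theorem}\label{thm:reduction}
Let $\rho\in[0,1)$. Suppose that for all $A,B\in\UU(N)^{E_\Gamma^+}$, all
distinct $x,y\in\Gamma$, and all smooth $f\colon H\to\R$,
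\begin{equation}\label{eq:decay}
\Var_{A,B}\big(\E_{A,B}[f(U_x)\mid U_y]\big)
\le\rho^{2\dist(x,y)}\Var_{A,B}\big(f(U_x)\big).
\end{equation}
Then $|\langle W_\ell\rangle_{\Lambda,\beta}|\le\rho^{\area(\ell)}$ for every
rectangular loop $\ell$ with side lengths at most $L/2$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Gamma\times\Z/L\Z$ and call the last direction vertical. By
lattice symmetry, we may assume that $\ell$ visits the corners $(x,0)$, $(x,T)$,
$(y,T)$, $(y,0)$ in this order. Its width $R$ is at most $L/2$, so
$\dist(x,y)=R$.

\smallskip\noindent\emph{Step 1: one slab.}
The group $H$ contains a scalar matrix $\zeta I\ne I$: take $\zeta=e^{2\pi i/N}$
for $\SU(N)$, and $\zeta=-1$ for $\SO(N)$ with $N$ even. Multiplying every spin
by $\zeta$ preserves $\mu_{A,B}$, so $\E_{A,B}[U_x]=0$. For a complex $N\times N$
matrix $M$, define
\[
\Phi_{A,B}(M):=\E_{A,B}[U_xMU_y^*]
=\E_{A,B}\big[\,\E_{A,B}[U_xM\mid U_y]\,U_y^*\,\big].
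\]
The real and imaginary parts of the entries of $U_xM$ are centered functions of
$U_x$. Using Jensen's inequality, and then summing \eqref{eq:decay} over these
functions, we get
\begin{equation}\label{eq:contraction}
|\Phi_{A,B}(M)|^2\le\E_{A,B}\big|\E_{A,B}[U_xM\mid U_y]\big|^2
\le\rho^{2R}\,\E_{A,B}|U_xM|^2=\rho^{2R}|M|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: stacking the slabs.}
For $e\in E_\Gamma^+$, let $Q_{e,t}$ be the matrix on the horizontal copy of $e$
at height $t$. Write the matrix on the vertical edge from $(a,t)$ to $(a,t+1)$ as
$z_{a,t}U_{a,t}$ with $U_{a,t}\in H$. If $G=H$, we take $z_{a,t}=1$. If
$G=\UU(N)$, we replace Haar measure for this edge in \eqref{eq:YM} by Haar
measure for the pair $(z_{a,t},U_{a,t})\in\UU(1)\times\SU(N)$. This does not
change the law of $Q$, because $(z,U)\mapsto zU$ is a continuous homomorphism
onto $\UU(N)$ and so carries Haar measure to Haar measure.

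Let $\mathcal G$ be the $\sigma$-algebra generated by all the $Q_{e,t}$ and
$z_{a,t}$. It determines the horizontal plaquettes. The plaquette over $e=(a,b)$
between heights $t$ and $t+1$ contributes
\[
N\beta\ReTr\big(U_{a,t}A^t_eU_{b,t}^*(B^t_e)^*\big),\qquad
A^t_e:=z_{a,t}\overline{z_{b,t}}\,Q_{e,t+1},\quad B^t_e:=Q_{e,t},
\]
to the exponent in \eqref{eq:YM}. Hence, given $\mathcal G$, the fields
$(U_{a,t})_{a\in\Gamma}$ for $t\in\Z/L\Z$ are independent, with laws
$\mu_{A^t,B^t}$. Moreover,
\[
W_\ell=\tfrac1N\Tr\big(U_{x,0}\cdots U_{x,T-1}\,P\,
U_{y,T-1}^*\cdots U_{y,0}^*\,P'\big),
\]
where $P$ and $P'$ are the products along the top and bottom of $\ell$, with the
phases of the vertical edges absorbed into $P$. Both are unitary and
$\mathcal G$-measurable. Put $\Phi_t:=\Phi_{A^t,B^t}$. Integrating out the slabs
in the order $t=T-1,\dots,0$ gives
\[
\E[W_\ell\mid\mathcal G]
=\tfrac1N\Tr\big((\Phi_0\circ\cdots\circ\Phi_{T-1})(P)\,P'\big).
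\]
By Cauchy--Schwarz and \eqref{eq:contraction}, this has modulus at most
$\frac1N\rho^{RT}|P||P'|=\rho^{RT}$. Taking expectations finishes the proof.
\end{proof}

\section{\texorpdfstring{$\sigma$}{sigma}-Model Variance Decay}\label{sec:decay}

It remains to check the hypothesis of Theorem \ref{thm:reduction}.

\begin{prop}[Variance decay for the $\sigma$-model]\label{prop:decay}
If $0\le\beta<\beta_G^*$, then \eqref{eq:decay} holds with $\rho$ as in
\eqref{eq:main}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert Proposition \ref{prop:decay} into Theorem \ref{thm:reduction}.
\end{proof}

Give $H$ the bi-invariant metric induced by $|\cdot|$, and give $H^V$ the product
metric for any finite set $V$. The geodesics through $U\in H^V$ are the curves
$(e^{sX_a}U_a)_{a\in V}$ with each $X_a$ in the Lie algebra of $H$. The initial
velocity $v$ of such a curve has $|v|^2=\sum_a|X_a|^2$, and $\Hess_S(v,v)$ is the
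second derivative of a function $S$ along the curve at $s=0$. The Ricci curvature
of $H^V$ is $\kappa$ times the metric, where $\kappa=N/2$ for $\SU(N)$ and
$\kappa=(N-2)/4$ for $\SO(N)$ \cite[Appendix F]{AGZ}. The Bakry--\'Emery
criterion \cite{BE}, \cite[Proposition 4.8.1]{BGL} therefore reads as follows.

\begin{theorem}[Bakry--\'Emery]\label{thm:BE}
Let $S\colon H^V\to\R$ be smooth, and let $h<\kappa$ be such that
$\Hess_S(v,v)\le h|v|^2$ for all tangent vectors $v$. Let $\nu$ be the
probability measure with Haar density proportional to $e^S$. Then for all smooth
$F\colon H^V\to\R$,
\begin{equation}\label{eq:poincare}
\Var_\nu(F)\le\frac1{\kappa-h}\,\E_\nu|\nabla F|^2.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Fix $A,B$ and drop them from the notation. Put $h:=4(d-1)N\beta$. Definition
\ref{def:thresholds} says that $\kappa=4(d-1)N\beta_G^*$, so $h<\kappa$.

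\smallskip\noindent\emph{Step 1: the Hessian.}
Along a geodesic, the term of $S$ belonging to $e=(a,b)$ equals
$N\beta\ReTr(e^{sX_a}Ye^{-sX_b}B_e^*)$, where $Y=U_aA_eU_b^*$ is unitary. Its
second derivative at $s=0$ is
\[
N\beta\ReTr\big((X_a^2Y-2X_aYX_b+YX_b^2)B_e^*\big).
\]
By Cauchy--Schwarz, this has modulus at most
$N\beta(|X_a|+|X_b|)^2\le2N\beta(|X_a|^2+|X_b|^2)$. Every vertex is an endpoint
of $2(d-1)$ edges, so summing over $e$ gives $|\Hess_S(v,v)|\le h|v|^2$. Since
the Hessian is a symmetric form, it follows that
\begin{equation}\label{eq:hess}
|\Hess_S(v,v')|\le h|v||v'|
\end{equation}
for any two tangent vectors at the same point. Freezing some of the spins only
restricts the Hessian to a subspace. Thus \eqref{eq:poincare} holds for $\mu$,
and also for the conditional law of any set of spins given all the others.

\smallskip\noindent\emph{Step 2: the recursion.}
Fix $x,y,f$ as in \eqref{eq:decay}, and let $R:=\dist(x,y)$. For $0\le r\le R$,
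define the smooth function
\[
f_r:=\E\big[f(U_x)\,\big|\,U_a:\dist(x,a)\ge r\big].
\]
Then $f_0=f(U_x)$. Because $S$ couples only neighboring spins, $f_r$ depends only
on the spins at distance exactly $r$ from $x$.

Fix $r<R$, let $V:=\{a\in\Gamma:\dist(x,a)\le r\}$, and write $U=(u,w)$ with
$u\in H^V$ and $w\in H^{\Gamma\setminus V}$. A subscript $w$ will refer to the
conditional law of $u$ given $w$. As just noted, $f_r$ is a function of $u$
alone, and by the tower property
\[
f_{r+1}(w)=\E_w[f_r]=\frac{\int f_r(u)\,e^{S(u,w)}\,du}{\int e^{S(u,w)}\,du}.
\]
Differentiating along a unit tangent vector $v$ at $w$ gives
\[
\partial_vf_{r+1}(w)=\Cov_w(f_r,\partial_vS).
\]
As the metric is a product, the derivative of $u\mapsto\partial_vS(u,w)$ in a
direction $v'$ is $\Hess_S(v,v')$. By \eqref{eq:hess}, the gradient of this
function has norm at most $h$, so \eqref{eq:poincare} for the conditional law
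gives $\Var_w(\partial_vS)\le h^2/(\kappa-h)$. Applying Cauchy--Schwarz to the
covariance and maximizing over $v$, we obtain
\[
|\nabla f_{r+1}(w)|^2\le\frac{h^2}{\kappa-h}\Var_w(f_r).
\]
Now apply \eqref{eq:poincare} for $\mu$, followed by the law of total variance.
With $q:=h^2/(\kappa-h)^2=\beta^2/(\beta_G^*-\beta)^2$, this yields
\[
\Var(f_{r+1})\le q\,\E\big[\Var_w(f_r)\big]
=q\,\big(\Var(f_r)-\Var(f_{r+1})\big).
\]
Since $q/(1+q)=\rho^2$, we have $\Var(f_{r+1})\le\rho^2\Var(f_r)$. Finally,
$\E[f_0\mid U_y]=\E[f_R\mid U_y]$ by the tower property, and therefore
\[
\Var\big(\E[f_0\mid U_y]\big)\le\Var(f_R)\le\rho^{2R}\Var(f_0).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:BE}
Theorem \ref{thm:BE} needs no dynamics either. For completeness, here is the
classical Bochner--Lichnerowicz argument. Let $(D_i)$ be an orthonormal basis of
left-invariant vector fields on $H^V$, with $[D_i,D_j]=\sum_kc_{ijk}D_k$. By
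bi-invariance, $c_{ijk}$ is totally antisymmetric and each $D_j$ commutes with
$\sum_iD_i^2$. The Killing forms of $\mathfrak{su}(N)$ and $\mathfrak{so}(N)$ are
$2N\Tr(XY)$ and $(N-2)\Tr(XY)$, which means that
$\sum_{i,j}c_{ijk}c_{ijl}=4\kappa\delta_{kl}$.

The elliptic operator $\mathcal L:=\sum_i(D_i^2+(D_iS)D_i)$ satisfies
$\E_\nu[F\mathcal LF]=-\E_\nu|\nabla F|^2$. As $H^V$ is compact and connected,
the best constant in \eqref{eq:poincare} is $1/\lambda$, where $\lambda$ is the
least positive eigenvalue of $-\mathcal L$. For a corresponding real
eigenfunction $F$,
\[
-\lambda D_jF=D_j\mathcal LF
=\mathcal LD_jF+\sum_i(D_jD_iS)D_iF+\sum_{i,k}c_{jik}(D_iS)D_kF.
\]
Multiply by $-D_jF$, sum over $j$, and integrate. The last term drops out by
antisymmetry, leaving
\[
\lambda\,\E_\nu|\nabla F|^2
=\E_\nu\sum_{i,j}(D_iD_jF)^2-\E_\nu\Hess_S(\nabla F,\nabla F).
\]
Keeping only the antisymmetric part of the matrix $(D_iD_jF)$, we find
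\[
\sum_{i,j}(D_iD_jF)^2\ge\frac14\sum_{i,j}([D_i,D_j]F)^2=\kappa|\nabla F|^2.
\]
Hence $\lambda\ge\kappa-h$.
\end{remark}

\begin{thebibliography}{CNS25b}

\bibitem[AGZ10]{AGZ}
Greg W. Anderson, Alice Guionnet, and Ofer Zeitouni.
\newblock {\em An Introduction to Random Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem[B\'E85]{BE}
Dominique Bakry and Michel \'Emery.
\newblock Diffusions hypercontractives.
\newblock In {\em S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math.
1123, pages 177--206. Springer, 1985.

\bibitem[BGL14]{BGL}
Dominique Bakry, Ivan Gentil, and Michel Ledoux.
\newblock {\em Analysis and Geometry of Markov Diffusion Operators}.
\newblock Springer, 2014.

\bibitem[Cha21]{Cha}
Sourav Chatterjee.
\newblock A probabilistic mechanism for quark confinement.
\newblock {\em Comm. Math. Phys.}, 385(2):1007--1039, 2021.

\bibitem[CNS25a]{CNSa}
Sky Cao, Ron Nissim, and Scott Sheffield.
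\newblock Expanded regimes of area law for lattice Yang--Mills theories.
\newblock arXiv:2505.16585, 2025.

\bibitem[CNS25b]{CNS}
Sky Cao, Ron Nissim, and Scott Sheffield.
\newblock Dynamical approach to area law for lattice Yang--Mills.
\newblock arXiv:2509.04688, 2025.

\bibitem[DF80]{DF}
Bergfinnur Durhuus and J\"urg Fr\"ohlich.
\newblock A connection between $\nu$-dimensional Yang--Mills theory and
$(\nu-1)$-dimensional, non-linear $\sigma$-models.
\newblock {\em Comm. Math. Phys.}, 75(2):103--151, 1980.

\bibitem[HM14]{HM}
Christopher Henderson and Georg Menz.
\newblock Equivalence of a mixing condition and the LSI in spin systems with
infinite range interaction.
\newblock arXiv:1410.3924, 2014.

\bibitem[LY93]{LY}
Sheng Lin Lu and Horng-Tzer Yau.
\newblock Spectral gap and logarithmic Sobolev inequality for Kawasaki and
Glauber dynamics.
\newblock {\em Comm. Math. Phys.}, 156(2):399--433, 1993.

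\bibitem[Nis25]{Nis}
Ron Nissim.
\newblock $\mathrm{U}(N)$ lattice Yang--Mills in the 't~Hooft regime.
\newblock arXiv:2510.22788, 2025.

\bibitem[OS78]{OS}
Konrad Osterwalder and Erhard Seiler.
\newblock Gauge field theories on a lattice.
\newblock {\em Ann. Physics}, 110(2):440--471, 1978.

\bibitem[SZ92]{SZ}
Daniel W. Stroock and Boguslaw Zegarlinski.
\newblock The equivalence of the logarithmic Sobolev inequality and the
Dobrushin--Shlosman mixing condition.
\newblock {\em Comm. Math. Phys.}, 144:303--323, 1992.

\bibitem[SZZ23]{SZZ}
Hao Shen, Rongchan Zhu, and Xiangchan Zhu.
\newblock A stochastic analysis approach to lattice Yang--Mills at strong
coupling.
\newblock {\em Comm. Math. Phys.}, 400(2):805--851, 2023.

\bibitem[Wid71]{Wid}
Kjell-Ove Widman.
\newblock H\"older continuity of solutions of elliptic systems.
\newblock {\em Manuscripta Math.}, 5:299--308, 1971.

\bibitem[Wil74]{Wil}
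Kenneth G. Wilson.
\newblock Confinement of quarks.
\newblock {\em Phys. Rev. D}, 10(8):2445--2459, 1974.

\end{thebibliography}

\end{document}
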